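# Orienting Mixed Graphs for the Minimum Sum of Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** In MIN-SUM ORIENTATION, the edges of a graph must be directed so as to minimize the sum of the distances between $k$ given ordered pairs of terminals. The special case IDEAL ORIENTATION, introduced by Hassin and Megiddo in 1989, asks whether all $k$ distances can be preserved. The complexity of both problems has been open for every fixed $k\ge3$.

We solve both in deterministic polynomial time for every fixed $k$. The algorithm allows arbitrary non-negative lengths and works on mixed graphs, in which some directions are prescribed. The same method gives, for every fixed $k$, a polynomial-time approximation scheme for minimizing the largest of the $k$ distances. Finally, IDEAL ORIENTATION is W[1]-hard parameterized by $k$, even on undirected graphs with unit lengths, so the degree of the polynomial is unlikely to be independent of $k$.

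## 1 Introduction

Goats do not back up. Any number of them will follow one another along a narrow ledge, but two that meet head-on will stand there until nightfall. A goatherd with several animals, each with its own shed and its own favorite meadow, therefore declares every ledge one-way.

We model the mountain as a graph whose edges are the ledges. Some slopes can only be descended, so the graph may contain arcs as well. Ideally, each goat still has a shortest route to its meadow. If this is impossible, some goats must make detours, and the goatherd wants the herd to walk as little as possible.

> **Can the best system of one-way restrictions be found in polynomial time when the number of terminal pairs is fixed?**

The same question arises for one-way streets and for the aisles of a factory [11]. Without lengths, it is well understood. Robbins [14] characterized the graphs that have a strongly connected orientation, and Boesch and Tindell [5] extended his theorem to mixed graphs. Deciding whether some orientation connects $k$ given pairs takes polynomial time on undirected graphs [10]. On mixed graphs, this is STEINER ORIENTATION, which is NP-complete [2], solvable in $n^{O(k)}$ time [8], and W[1]-hard parameterized by $k$ [13].

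Much less is known about distances. Hassin and Megiddo [10] solved IDEAL ORIENTATION for $k=2$ and proved it NP-hard for unbounded $k$. Wang [16] solved certain planar instances with all terminals on one face and records the case of fixed $k\ge3$ as open. Ito et al. [11] studied the min-sum and min-max objectives on cacti. They showed that the latter is NP-hard already for two pairs and has an approximation scheme on cacti for fixed $k$. Wang [16] asks whether these two problems can be solved or approximated on more general graphs.

Fenner, Lachish, and Popa [9] noted that the complexity of the min-sum problem for fixed $k$ had been open for more than two decades. For two pairs in an undirected graph, they gave an approximation scheme and a reduction to finding two edge-disjoint paths of minimum total length. The algorithms of Björklund and Husfeldt [4] and of Zhao and Xiao [17] for the latter problem thus settle this case.

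Two recent advances on disjoint paths are the closest to our work. First, disjoint *shortest* paths in digraphs can be found in polynomial time for fixed $k$ [1, 6, 12]. We expect that the method of [12] can be adapted to IDEAL ORIENTATION. However, it relies on each path being shortest, while a path in an optimal orientation may be arbitrarily longer than the distance between its ends. Second, Zhao and Xiao [17] find $k$ disjoint paths of minimum total length in undirected graphs, with exponent $2^{O(k^2)}$. Their proof uses the theory of vital linkages in undirected graphs. In our problem, paths may share an edge, each user pays for it, and arcs are present. We know of no reduction to their problem for $k\ge3$.

> **Example.** Let $a$ and $b$ be adjacent vertices of a 5-cycle with unit lengths, and take the pairs $(a,b)$, $(a,b)$, and $(b,a)$. No ideal orientation exists. The two cyclic orientations use the same edges, but their costs are $1+1+4=6$ and $4+4+1=9$.

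**Our contribution.** We consider the following problem.

> MIN-SUM ORIENTATION
>
> **Input:** A mixed graph $G$ with non-negative integer lengths $\ell$, given in binary, and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$.
>
> **Task:** Find an orientation $D$ of $G$ minimizing $\sum_i \mathrm{dist}_D(s_i,t_i)$, or report that no orientation connects all pairs.

MIN-MAX ORIENTATION is defined in the same way with the objective $\max_i\mathrm{dist}_D(s_i,t_i)$. We write $|I|$ for the size of the input.

**Theorem 1.** *MIN-SUM ORIENTATION can be solved deterministically in $|I|^{k^{O(1)}}$ time.*

Comparing the optimum with $\sum_i\mathrm{dist}_G(s_i,t_i)$ solves IDEAL ORIENTATION in the same time.

*Overview of the proof of Theorem 1.* A short path between two vertices may be useless, because other pairs may need its edges in the opposite direction. A short *strongly orientable subgraph* is always useful, because all pairs can be rerouted through it at once. We therefore measure proximity by the minimum length of such a subgraph. In this metric, an optimal solution has length $O(k^2r)$ inside any ball of radius $r$.

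We reconstruct the solution ball by ball, doubling the radius. First, we enclose a ball in a set that has a short description and that the solution crosses few times. Next, we split this set into parts whose vertices are mutually close in the ordinary sense. Finally, we show that within such a part, the solution consists of few shortest paths and few fragments lying in balls of half the radius. The reason is that, outside these smaller balls, all nearby paths run together in the same direction and can take any shortcut together.

A dynamic program assembles the fragments. As in the algorithm of Zhao and Xiao [17], it keeps one cheapest partial solution for each flow balance and each region defined by distances. The regions and the decomposition are specific to orientations. We choose radii by the standard averaging argument, in the form used in [12]. The potentials that define our regions are in the spirit of the labels of Suurballe and Tarjan [15] for pairs of disjoint paths.

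The method also applies to the min-max objective.

**Theorem 2.** *For every $\varepsilon\in(0,1]$, a $(1+\varepsilon)$-approximate solution to MIN-MAX ORIENTATION can be computed in $|I|^{(k/\varepsilon)^{O(1)}}$ time.*

We complement Theorem 1 with a lower bound. The table below summarizes the results.

**Theorem 3.** *IDEAL ORIENTATION is W[1]-hard parameterized by $k$, even on undirected graphs with unit lengths.*

| Problem | Previously | This paper (mixed graphs) |
|---|---|---|
| Ideal | Polynomial for $k=2$ | Polynomial for fixed $k$; W[1]-hard |
| Min-sum | Polynomial for $k=2$, undirected | Polynomial for fixed $k$ |
| Min-max | NP-hard for $k=2$; approximation scheme on cacti | Approximation scheme for fixed $k$ |

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. A mixed graph $G$ has a set $V$ of $n$ vertices and a set of *links*, each of which is an undirected *edge* or an *arc*. Parallel links are allowed, and loops are discarded. A *dart* is a link together with a direction in which it can be traversed, so an edge has two darts and an arc has one. Walks and paths follow darts, and $P[x,y]$ is the subpath of $P$ from $x$ to $y$. The length of a subgraph is the total length of its links.

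We assume that $s_i\ne t_i$ for all $i$. A *routing* is a tuple $S=(P_1,\dots,P_k)$, where $P_i$ is an $s_i$-$t_i$-path and no edge is traversed in both directions. Every routing extends to an orientation, and shortest paths in an orientation form a routing. It therefore suffices to optimize over routings.

A mixed graph is *strong* if every vertex can reach every other vertex. A *bridge* is a bridge of the underlying undirected multigraph. A *core* is a strong subgraph without bridges, possibly a single vertex. The union of two cores with a common vertex is a core.

**Proposition 4** (Boesch and Tindell [5]). *A mixed multigraph has a strongly connected orientation if and only if it is strong and has no bridge.*

The *pieces* of a strong graph are the components left after deleting all bridges. A strong graph is an *$x$-$y$-chain* if each of its bridges separates $x$ from $y$. Its pieces and bridges then alternate in a sequence $\beta_0,e_1,\beta_1,\dots,e_p,\beta_p$ with $x\in\beta_0$ and $y\in\beta_p$. All $x$-$y$-paths in a chain traverse every bridge in the same direction. They also enter each piece at the same vertex and leave it at the same vertex.

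**Observation 5.** *Let $H$ be strong.*

1. *Every bridge of $H$ is an edge. A path in $H$ meets each piece in a subpath or not at all, and every piece is a core.*
2. *Adding a path with both ends in $H$ gives a strong graph whose bridges are bridges of $H$. In particular, a core remains a core, and an $x$-$y$-chain remains an $x$-$y$-chain.*
3. *If $H$ is a union of $x$-$y$-paths and $y$-$x$-paths, then it is an $x$-$y$-chain.*

*Proof.* In a strong graph, every bridge can be crossed in both directions, and a path crosses it at most once. This gives (1) and (3). In (2), every new link lies on a cycle of the underlying graph. ∎

For background on parameterized complexity, see [7].

## 3 Basic observations

We first *normalize* the instance. Let $\Lambda$ be one plus $2k$ times the total length of all links. Add a directed cycle through all vertices, consisting of new arcs of length $\Lambda$. Now $G$ is a core, and routings exist. Number the links $a_1,a_2,\dots$ and put
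$$w(a_j)=\ell(a_j)+2^{-j}/k .$$
These lengths are positive, and distinct sets of links have distinct lengths. In particular, shortest paths are unique. The perturbation adds less than one to the total length of any routing. Unless stated otherwise, lengths refer to $w$, and $d(x,y)$ is the length of the shortest $x$-$y$-path.

Let $\mu(x,y)$ be the minimum length of a core containing $x$ and $y$. This is a metric, and $d(x,y),d(y,x)\le\mu(x,y)$. We write $B(v,r)=\{z:\mu(v,z)\le r\}$.

A routing $(P_1,\dots,P_k)$ is *$C$-taut* if $w(P_i[x,y])\le C\mu(x,y)$ whenever $x$ precedes $y$ on some $P_i$. The next lemma will show that optimal routings are taut.

**Lemma 6.** *Let $(P_1,\dots,P_k)$ be a routing, let $H$ be a core, and let $x,y\in V(H)$ be such that $x$ precedes $y$ on $P_i$. There is a routing $(P'_1,\dots,P'_k)$ such that, for every non-negative length function $\lambda$,*
$$\lambda(P'_j)\le\lambda(P_j)+\lambda(H)\ \text{ for all } j,\qquad \lambda(P'_i)\le\lambda(P_i)+\lambda(H)-\lambda(P_i[x,y]).$$

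*Proof.* Fix a strongly connected orientation of $H$, using Proposition 4. For each $P_j$ that meets $H$, replace the subpath between its first and last vertices in $H$ by a path in this orientation. The retained parts use no link of $H$, so the result is a routing. ∎

A routing is *efficient* if no routing makes one of the $k$ paths shorter without making another longer.

**Observation 7.** *If two paths $P_i,P_j$ of an efficient routing both visit $x$ and later $y$, then $P_i[x,y]=P_j[x,y]$.*

*Proof.* Otherwise, the two subpaths have different lengths. Replace the longer one by the shorter one and delete any resulting cycles. This shortens a path without introducing a new dart. ∎

We do not compute $\mu$. Instead, we use the following potentials. For $v,x\in V$, let $W_{v,x}$ be the union of the shortest $v$-$x$-path and the shortest $x$-$v$-path. It is a $v$-$x$-chain $\beta_0,e_1,\dots,e_p,\beta_p$. Let $G'=G-\{e_1,\dots,e_p\}$. This graph is strong, since it contains the added cycle.

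An *ear* is a walk in $G'$ from some $\beta_a$ to some $\beta_b$. It *spans* $e_h$ if $\min(a,b)<h\le\max(a,b)$. Let $\varphi(j)$ be the minimum total length of a set of ears spanning all of $e_1,\dots,e_j$, and define
$$\psi_{v,x}(z)=\min_{0\le j\le p}\big(\varphi(j)+d_{G'}(\beta_j,z)\big).$$
These values are computable in polynomial time, because $\varphi(0)=0$ and
$$\varphi(j)=\min_{a<j\le b}\big(\varphi(a)+\min\{d_{G'}(\beta_a,\beta_b),\,d_{G'}(\beta_b,\beta_a)\}\big).$$

**Lemma 8.** *The following hold for all $v,x,y,z\in V$.*

1. *Along a dart of $G'$, the function $\psi_{v,x}$ increases by at most the length of the dart. For every $t$, at most one bridge of $W_{v,x}$ has exactly one end in $\{\psi_{v,x}\le t\}$.*
2. *$\psi_{v,x}(z)\le3\mu(v,z)$.*
3. *If $z$ lies on an $x$-$y$-path $Q$, then*
$$\mu(v,z)\le w(Q)+w(W_{v,x})+w(W_{v,y})+\psi_{v,x}(z)+\psi_{v,y}(z).$$

*Proof.* (1) The first assertion is the triangle inequality. The function $\varphi$ is non-decreasing, and $\varphi(b)\le\varphi(a)+d_{G'}(\beta_a,\beta_b)$ for all $a,b$. Hence $\psi_{v,x}$ equals $\varphi(j)$ on $\beta_j$, and the second assertion follows.

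(2) Take a strongly connected orientation of a shortest core containing $v$ and $z$. In it, take a $v$-$z$-path $A$ and a $z$-$v$-path $A'$. The closed walk $AA'$ has length at most $2\mu(v,z)$ and uses no edge in both directions. Cut it at every visit to a vertex of $W_{v,x}$. Each resulting subwalk is an ear or a single traversal of some $e_h$.

Let $j$ be the largest index of a visited piece, and let $1\le h\le j$. One subwalk leads from a piece of index less than $h$ to a piece of index at least $h$, and another leads back. They cannot both be traversals of $e_h$, so one of them is an ear spanning $e_h$. Thus $\varphi(j)\le2\mu(v,z)$. The part of $A$ after its last vertex in $W_{v,x}$ lies in $G'$. Therefore $\psi_{v,x}(z)\le\varphi(j)+w(A)\le3\mu(v,z)$.

(3) Let $j$ attain the minimum defining $\psi_{v,x}(z)$. Let $H_x$ consist of $W_{v,x}$, a set of ears attaining $\varphi(j)$, and a shortest path $L$ from $\beta_j$ to $z$ in $G'$. Define $H_y$ in the same way. The graph $H=H_x\cup H_y\cup Q$ is strong, since it arises from $W_{v,x}\cup W_{v,y}$ by successively adding walks between vertices already present. Its length is at most the claimed bound. It suffices to show that $v$ and $z$ lie in the same piece of $H$.

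Suppose that a bridge $e$ of $H$ separates them. As $Q$ crosses $e$ at most once, one end of $Q$, say $x$, lies on the side of $z$. Then $e$ is a bridge $e_h$ of $W_{v,x}$. The pieces $\beta_0,\dots,\beta_{h-1}$ lie on the side of $v$, and the others lie on the side of $z$. If $h\le j$, one of the chosen ears joins the two sides while avoiding $e_h$. If $h>j$, the path $L$ does so. Both cases are contradictions. ∎

Put $\eta(v,z)=w(W_{v,z})+\psi_{v,z}(z)$. Lemma 8(3) with a one-vertex path, together with Lemma 8(2), gives
$$\tfrac12\,\mu(v,z)\le\eta(v,z)\le5\mu(v,z).\tag{1}$$

A *basic set* is a set $\{z:g(z)\le t\}$, where $t$ is real and $g$ is one of $d(v,\cdot)$, $d(\cdot,v)$, $\eta(v,\cdot)$, or $\psi_{v,x}$. There are $O(n^3)$ basic sets, and they can be listed in polynomial time.

## 4 MIN-SUM ORIENTATION for a fixed number of pairs

We prove a more general statement, which we reuse in Section 5.

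A *step* is a pair $(i,a)$ of an index $i\in[k]$ and a dart $a$. We identify routings and their subpaths with sets of steps. A set $Y$ of steps is *consistent* if it does not use both darts of any edge. Its *balance* assigns to each $(i,z)$ the number of its steps of index $i$ leaving $z$, minus the number entering $z$. By flow decomposition, a consistent set with the balance of a routing contains a routing.

We write $Y\prec Y'$ if the steps of $Y$ have smaller total length than those of $Y'$. Ties are broken lexicographically by characteristic vectors. This total order extends inclusion, and it is preserved when the same disjoint set is added to both sides.

Suppose that each link $a$ also has a non-negative integer *size* $u(a)$, and let $\bar u$ be the sum of all sizes. The *signature* of $Y$ lists, for each $i$, the total size of its steps of index $i$. A routing $S$ is *canonical* if no consistent $Y\prec S$ has the same balance and signature as $S$.

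**Proposition 9.** *Given a normalized instance, sizes $u$, and an integer $C\ge1$, one can compute in $(|I|+\bar u)^{O((kC)^{12})}$ time a list of routings that contains every efficient, $C$-taut, canonical routing.*

Fix such a routing $S=(P_1,\dots,P_k)$, let $V_S$ be its vertex set, and put
$$M=10^4kC,\qquad q=4000M^6 .$$
For $Z\subseteq V$, let $S[Z]$ be the set of steps of $S$ with both ends in $Z$. A step *crosses* $Z$ if exactly one of its ends is in $Z$. We use four further notions.

- A *region* is a set given by a formula in $\cup,\cap,\setminus$ with at most $q$ occurrences of basic sets. There are $n^{O(q)}$ regions.
- A set $Z\subseteq V_S$ is *simple* if $Z=F\cap V_S$ for some region $F$ and at most $q$ steps of $S$ cross $Z$.
- A *seed* is a single step, or the set of steps of one index along a shortest path of $G$.
- The *derivable* sets form the smallest family closed under the following rule. A simple set $Z$ is derivable if $S[Z]$ is covered by at most $4q$ sets, each of which is a seed contained in $S$ or a set $S[Z']$ with $Z'$ derivable.

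If a simple set $Z$ is the union of at most three derivable sets, then it is derivable. Indeed, each step of $S[Z]$ lies inside one of them or crosses one of them, and $3+3q\le4q$. We call this *gluing*.

**Lemma 10.** *There is an algorithm, independent of $S$ and running in $(|I|+\bar u)^{O(q^2)}$ time, whose output is a list of routings that contains $S$ whenever $V_S$ is derivable.*

*Proof.* A *key* consists of a region $F$, a balance with values in $\{-1,0,1\}$ and at most $q+2k$ non-zero entries, and a signature in $\{0,\dots,\bar u\}^k$. For each key, a table stores at most one consistent set of steps inside $F$ with this balance and signature. Initially, it stores nothing.

In one round, we try every region $F$ and every collection of at most $4q$ sets, each of which is a seed or was stored at the start of the round. Let $Y$ consist of the steps in their union that have both ends in $F$. If $Y$ is consistent and determines a key with $F$, we store it under that key, unless the set already stored there precedes it. We perform as many rounds as there are regions, and then output all stored routings. This takes the stated time.

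Let $Z=F\cap V_S$ be simple. Each non-zero entry of the balance of $S[F]=S[Z]$ is caused by a terminal or a crossing step. Thus $S[F]$ determines a key with $F$.

Suppose that a set $Y\prec S[F]$ is stored under this key. The links of $Y$ have both ends in $F$, and those of $S\setminus S[F]$ do not. Hence $(S\setminus S[F])\cup Y$ is consistent. It has the balance and signature of $S$ and precedes $S$, contradicting canonicity. So once $S[F]$ is formed for $F$, it is stored and never replaced.

By induction, $S[Z]$ is stored after $h$ rounds whenever $Z$ has a derivation of depth at most $h$. There are no more simple sets than regions, so this number bounds the depth needed for any derivable set. If $V_S$ is derivable, then $S[V_S]=S$ is stored. ∎

It remains to prove that $V_S$ is derivable. We establish the following statement for all $r>0$.

> $(\ast_r)$ For every $v\in V$, some derivable set contains $B(v,r)\cap V_S$.

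If $r$ is smaller than every link length, then $B(v,r)=\{v\}$. This is a basic set, at most $2k$ steps of $S$ cross it, and no step lies inside it. So $(\ast_r)$ holds.

**In Lemmas 11–15, we fix $v$ and $r$ and assume $(\ast_{r/2})$.** Put
$$\delta=r/14,\qquad \Omega=\{z:\eta(v,z)\le175r\}.$$
By (1), $B(v,35r)\subseteq\Omega\subseteq B(v,350r)$. If $P_i$ meets $\Omega$, tautness shows that the subpath between its first and last vertices in $\Omega$ has length at most $700Cr=9800C\delta$.

Partition the vertices of this subpath greedily into subpaths of length at most $\delta$, called *segments*. Each segment except the last has length more than $\delta$ when the following dart is included. So the $k$ paths have at most $M$ segments in total.

Every vertex of $P_i$ in $\Omega$ lies on a segment of $P_i$. Steps on segments are called *inner*. Any other step of $S$ with an end in $\Omega$ immediately precedes or follows a segment. We call these steps *joints*; there are at most $2M$ of them.

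A set is *light* if at most $5M$ inner steps cross it.

**Lemma 11.** *Let $g$ be one of $d(z,\cdot)$, $d(\cdot,z)$, or $\psi_{v,x}$. For every $t_0$, there is $t\in[t_0,t_0+\delta]$ such that $\{g\le t\}$ is light.*

*Proof.* Suppose first that $g=\psi_{v,x}$. By Lemma 8(1), a step that does not use a bridge of $W_{v,x}$ leaves $\{g\le t\}$ only for $t$ in an interval no longer than the step. Inner steps have total length at most $M\delta$. So for some $t\in[t_0,t_0+\delta]$, at most $M$ such inner steps leave the set.

Only one bridge can cross this set, and each segment uses it at most once. Thus at most $2M$ inner steps leave the set. Each segment enters it at most once more often than it leaves, so at most $3M$ inner steps enter.

For $g=d(z,\cdot)$, the argument is the same, without exceptional edges. For $g=d(\cdot,z)$, exchange entering and leaving. ∎

We can now enclose the ball in a set with few crossings.

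**Lemma 12.** *There is an intersection $L$ of at most $2M+2$ light basic sets such that $X=V_S\cap\Omega\cap L$ satisfies*
$$B(v,r)\cap V_S\subseteq X\subseteq B(v,17r).$$
*Moreover, $X$ is exactly the set of vertices of segments that belong to $L$.*

*Proof.* By Lemma 11, there are light sets $L^+=\{d(v,\cdot)\le t^+\}$ and $L^-=\{d(\cdot,v)\le t^-\}$ with $t^+,t^-\in[r,2r]$. For every segment meeting $L^+\cap L^-$, call its first and last vertices in this set *portals*. Each portal $x$ satisfies $w(W_{v,x})\le4r$. For each portal $x$, choose a light set $L_x=\{\psi_{v,x}\le t_x\}$ with $t_x\in[3r,4r]$.

Let $L$ be the intersection of $L^+$, $L^-$, and all $L_x$. By Lemma 8(2), $B(v,r)\subseteq L$. This gives the first inclusion.

A vertex $z\in L$ of a segment lies on a subpath of length at most $\delta$ between two portals. By Lemma 8(3), $\mu(v,z)\le\delta+8r+8r\le17r$. In particular, $z\in\Omega$, so $z\in X$. Conversely, every vertex of $X$ lies in $\Omega$ and hence on a segment. ∎

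Our goal is to show that $X$ is derivable. A *cell of order $h$* is obtained by intersecting $X$ with at most $h$ sets, each a light basic set or the complement of one. We only use orders $h\le4M^2$.

Such a cell involves at most $8M^2$ light sets, including those defining $L$. By the last assertion of Lemma 12, an inner step crossing the cell crosses one of these sets. So at most $40M^3$ inner steps and $2M$ joints cross the cell, and the cell is simple.

Call $Z\subseteq X$ *narrow* if $d(y,z)\le4\delta$ for all $y,z\in Z$. The next lemma is the only place where we use $(\ast_{r/2})$ and efficiency.

**Lemma 13.** *Every narrow simple set $Z\subseteq X$ is derivable.*

*Proof.* For each segment meeting $Z$, take the subpath between its first and last vertices in $Z$. These subpaths and the joints cover $S[Z]$. As $M(4M+1)+2M\le4q$, it suffices to cover each such subpath by $4M+1$ sets allowed in a derivation.

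Let $Q$ be one of these subpaths, running from $x$ to $y$. Let $R$ be the shortest $x$-$y$-path, let $R'$ be the shortest $y$-$x$-path, and put $U=Q\cup R\cup R'$. Then $U$ is an $x$-$y$-chain of length at most $6\delta$.

Since $x,y\in B(v,17r)$, some core of length at most $34r$ contains $v$, $x$, and $y$. Adding $Q$, $R$, and $R'$ to it gives a core of length at most $35r$. Hence $V(U)\subseteq\Omega$. In particular, every vertex that a path $P_j$ shares with $U$ lies on a segment of $P_j$.

For each segment meeting $U$, let $Q'$ be its subpath between its first and last vertices in $U$. By Observation 5(2), $U\cup Q'$ is an $x$-$y$-chain. Call the pieces of $U\cup Q'$ that contain an end of $Q'$ *special*. Over all segments, this gives at most $2M$ special pieces.

Each special piece is a core of length at most $7\delta=r/2$. It is therefore contained in a ball of radius $r/2$. By $(\ast_{r/2})$, the steps of $Q$ in it are covered by a single set $S[Z']$ with $Z'$ derivable.

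The path $Q$ meets each special piece in a subpath or not at all. Hence the darts of $Q$ outside all special pieces form at most $2M+1$ subpaths. By the following claim, these are subpaths of $R$ and thus seeds, which proves the lemma.

**Claim.** *Every dart of $Q$ outside all special pieces is a dart of $R$.*

If the dart uses a bridge of $U$, this holds because $U$ is a chain. Otherwise, it lies in a piece $\beta$ of $U$ that is not contained in a special piece. Both $Q$ and $R$ enter $\beta$ at a vertex $x_\beta$ and leave it at a vertex $y_\beta$.

We show that every $P_j$ containing a vertex of $\beta$ meets $\beta$ exactly in $Q[x_\beta,y_\beta]$. Consider a segment of $P_j$ that meets $\beta$, and define $Q'$ from it as above. The core $\beta$ lies in a piece $\beta'$ of $U\cup Q'$, and $\beta'$ contains neither end of $Q'$. So $Q'$ enters and leaves $\beta'$ through the two bridges of the chain incident with $\beta'$.

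The path $Q$ also traverses these two bridges. Since $S$ is a routing, $Q$ and $Q'$ traverse them in the same direction. Thus the two paths enter $\beta'$ at the same vertex and leave it at the same vertex. By Observation 7, they coincide inside $\beta'$, so $Q'$ meets $\beta$ exactly in $Q[x_\beta,y_\beta]$. The segments of $P_j$ are vertex-disjoint, so no second segment of $P_j$ meets $\beta$. This proves the assertion about $P_j$.

Now replace $Q[x_\beta,y_\beta]$ by $R[x_\beta,y_\beta]$ in all paths that meet $\beta$. The links of $\beta$ are then used only along $R[x_\beta,y_\beta]$, so we obtain a routing. If the two subpaths differ, every changed path becomes shorter, contradicting efficiency. Hence they are equal, and the claim follows. ∎

It remains to split $X$ into narrow sets without accumulating crossings. The *mass* $m(Z)$ of $Z\subseteq X$ is the total length of the inner steps in $S[Z]$. We begin with cells of small mass.

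**Lemma 14.** *Every cell $Z$ of order $4M^2$ with $m(Z)<\delta$ is derivable.*

*Proof.* A *run* is a maximal subpath of a segment with all vertices in $Z$. Every vertex of $Z$ lies on a run. Each run begins a segment or follows an inner step crossing $Z$, so there are at most $N=41M^3$ runs.

Call a subset of $Z$ *closed* if it meets each run in a possibly empty suffix. Unions and intersections of closed sets are closed. The intersection of a non-empty family of closed sets equals the intersection of at most $N$ members: for each run, keep a member with the shortest suffix. The same holds for unions, using the longest suffix.

Let $z\in Z$. The radii $t$ for which some step of a run leaves $\{d(z,\cdot)\le t\}$ have total measure at most $m(Z)<\delta$. So there is $t_z\in[0,\delta]$ such that
$$A_z=\{y\in Z:d(z,y)\le t_z\}$$
is closed. Let $D_z$ be the intersection of all sets $A_y$ that contain $z$. Then $z\in D_z\subseteq A_z$, and $y\in D_z$ implies $D_y\subseteq D_z$.

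List the vertices of $Z$ as $z_1,\dots,z_p$ by non-decreasing $|D_z|$. Put $Z_0=\emptyset$ and
$$Z_j=D_{z_1}\cup\dots\cup D_{z_j},\qquad K_j=Z_j\setminus Z_{j-1}.$$
If $y\in K_j$, then $D_y\subseteq D_{z_j}$. A strict inclusion would place $y$ before $z_j$ in the list and hence in $Z_{j-1}$. Therefore $K_j\subseteq D_{z_j}=D_y\subseteq A_y$ for every $y\in K_j$, and $K_j$ is narrow.

Each $Z_j$ is the intersection of $Z$ with a union of at most $N$ intersections of at most $N$ basic sets. So both $Z_j$ and $K_j$ are described on $V_S$ by at most $1+8M^2+2N^2\le q$ occurrences of basic sets.

Each run crosses either set at most twice. Every other step of $S$ that crosses it is a joint or an inner step crossing $Z$. This gives at most $2N+2M+40M^3\le q$ crossings, so $Z_j$ and $K_j$ are simple.

By Lemma 13, every $K_j$ is derivable. Gluing shows in turn that $Z_1,\dots,Z_p=Z$ are derivable. ∎

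**Lemma 15.** *The set $X$ is derivable.*

*Proof.* Put $\gamma=1-1/(2M)$. We prove by downward induction on $h=2M^2,\dots,0$ that every cell $Z$ of order $2h$ with $m(Z)\le\gamma^hM\delta$ is derivable. The case $h=0$ gives the lemma.

If $m(Z)<\delta$, we apply Lemma 14. This covers the base case, since $\gamma^{2M^2}M\le e^{-M}M<1$.

Otherwise, some segment contributes at least $m(Z)/M$ to the mass. Among its steps in $S[Z]$, choose a weighted median $a$. That is, the steps up to and including $a$ carry at least half of this contribution, and so do the steps from $a$ onward. Let $z$ be the tail of $a$.

By Lemma 11, there are light sets $L^+=\{d(z,\cdot)\le t^+\}$ and $L^-=\{d(\cdot,z)\le t^-\}$ with $t^+,t^-\in[\delta,2\delta]$. The set $Z$ is the union of three cells of order $2h+2$:
$$Z\cap L^+\cap L^-,\qquad Z\setminus L^+,\qquad Z\setminus L^- .$$

The first is narrow and hence derivable by Lemma 13. The tails of $a$ and of all later steps of the segment lie in $L^+$. The tails of $a$ and of all earlier steps lie in $L^-$. So each of the other two cells has mass at most $\gamma\,m(Z)$ and is derivable by induction. Gluing completes the proof. ∎

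*Proof of Proposition 9.* By Lemmas 12 and 15, $(\ast_{r/2})$ implies $(\ast_r)$. Hence $(\ast_r)$ holds for every $r>0$. Since $G$ is a core, $B(v,w(G))=V$, so $V_S$ is derivable. The proposition follows from Lemma 10. ∎

We are ready to prove the main result.

**Theorem 1** (restated). *MIN-SUM ORIENTATION can be solved deterministically in $|I|^{k^{O(1)}}$ time.*

*Proof.* Normalize the instance and set all sizes to zero. Let $S$ be the $\prec$-least routing. It has minimum total length, so it is efficient. It is canonical, because every consistent set with its balance contains a routing.

Let $x$ precede $y$ on $P_i$, and let $H$ be a shortest core containing both. Lemma 6 gives a routing $S'$ with
$$w(S)\le w(S')\le w(S)+k\,w(H)-w(P_i[x,y]).$$
Thus $S$ is $k$-taut.

By Proposition 9 with $C=k$, we find $S$ as the least routing on a list computed in $|I|^{O(k^{24})}$ time. The perturbation adds less than one to any routing, so $S$ is also optimal for $\ell$. Every routing of the original graph has $\ell$-length less than $\Lambda$. Hence $S$ uses an added arc if and only if the original instance is infeasible. ∎

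## 5 The case of the largest distance

We obtain tautness by adding a small multiple of the sum to the objective. Signatures keep track of the individual lengths after rounding.

**Theorem 2** (restated). *For every $\varepsilon\in(0,1]$, a $(1+\varepsilon)$-approximate solution to MIN-MAX ORIENTATION can be computed in $|I|^{(k/\varepsilon)^{O(1)}}$ time.*

*Proof.* Compute the min-sum optimum $T$ by Theorem 1. If the instance is infeasible or $T=0$, we are done. Otherwise, the min-max optimum satisfies $\mathrm{OPT}\le T\le k\cdot\mathrm{OPT}$.

Delete all links longer than $T$. Put $\theta=\varepsilon T/(kn)$ and $u(a)=\lfloor\ell(a)/\theta\rfloor+1$. Every remaining path $P$ satisfies
$$\ell(P)\le\theta\,u(P)\le\ell(P)+\varepsilon\,\mathrm{OPT}.$$
Normalize the instance with lengths $u$, and let $u=\Lambda$ on the added arcs. Use $u$ also as the sizes. Then $u\le w\le2u$, and $\bar u$ is polynomial in $|I|/\varepsilon$. Define
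$$\Phi(P_1,\dots,P_k)=\max_i u(P_i)+\frac{\varepsilon}{k}\sum_i u(P_i),$$
and let $S$ be the $\prec$-least routing among those minimizing $\Phi$. We check the three conditions of Proposition 9.

For paths, $w(P')\le w(P)$ implies $u(P')\le u(P)$. A routing that violates the efficiency of $S$ would therefore minimize $\Phi$ and precede $S$. So $S$ is efficient.

A consistent set $Y$ with the balance and signature of $S$ contains a routing $S'$ with $\Phi(S')\le\Phi(S)$. Then $S\preceq S'\preceq Y$, so $S$ is canonical.

Finally, let $x$ precede $y$ on $P_i$, and let $H$ be a core containing both. Lemma 6 and the minimality of $\Phi(S)$ give
$$0\le u(H)+\frac{\varepsilon}{k}\big(k\,u(H)-u(P_i[x,y])\big).$$
Hence $u(P_i[x,y])\le(2k/\varepsilon)\,u(H)$, and $S$ is $\lceil4k/\varepsilon\rceil$-taut.

We compute the list of Proposition 9 and return a routing on it that minimizes $\Phi$. Let $S^*=(P_1^*,\dots,P_k^*)$ be an optimal routing for the original instance. The value of the returned routing is at most
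$$\Phi(S^*)\le(1+\varepsilon)\max_i u(P_i^*)<\Lambda,$$
so it uses no added arc. Each of its paths has $\ell$-length at most $\theta\,\Phi(S^*)\le(1+\varepsilon)^2\,\mathrm{OPT}$. Running the algorithm with $\varepsilon/3$ proves the theorem. ∎

## 6 Computational lower bounds

We adapt the grid construction of Bentert et al. [3] for disjoint shortest paths, replacing intersections by edges that are traversed in opposite directions.

**Theorem 3** (restated). *IDEAL ORIENTATION is W[1]-hard parameterized by $k$, even on undirected graphs with unit lengths.*

*Proof.* We reduce from the W[1]-hard problem MULTICOLORED CLIQUE [7]. Its input is a graph on the vertex set $[N]$, partitioned into non-empty independent sets $V_1,\dots,V_h$. The question is whether some clique meets every set. Call two vertices *compatible* if they are equal or adjacent.

Create the $k=2h$ terminal pairs $(s_i,t_i)$ and $(s'_i,t'_i)$ for $i\in[h]$. For each $a\in V_i$, create a *row* from $s_i$ to $t_i$ and a *column* from $s'_i$ to $t'_i$. Each is a path containing $N$ *marked* edges of length one. Consecutive marked edges are joined by *connectors* of length two. The first and last marked edges are joined to the terminals by edges of length $3N$. Every row and column thus has length $9N-2$.

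Whenever $a$ and $b$ are incompatible, identify the $b$-th marked edge of row $a$ with the $a$-th marked edge of column $b$, so that the row and the column traverse it in opposite directions.

We claim that the shortest $s_i$-$t_i$-paths are exactly the rows of $V_i$. A path through a third terminal has length at least $12N$, so consider a path avoiding the other terminals. In every row, give the first and second ends of the $b$-th marked edge the potentials $3b$ and $3b+1$. Give all remaining non-terminal vertices of column $b$ the potential $3b$.

Along any edge between non-terminals, the potential increases by at most the length of the edge. Equality holds only for row edges traversed forward. Between its first and last edges, the path must increase the potential from $3$ to $3N+1$. So it has length at least $9N-2$, with equality only if it follows one row. The symmetric claim holds for columns.

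An ideal orientation therefore exists if and only if there are $a_i,b_i\in V_i$ for $i\in[h]$ such that $a_i$ and $b_j$ are compatible for all $i,j$. As each $V_i$ is independent, this forces $a_i=b_i$. The condition then says that $a_1,\dots,a_h$ form a clique. Subdividing the edges gives an equivalent instance with unit lengths and $O(N^2)$ vertices. ∎

## 7 Conclusion and open questions

For every fixed number of pairs, an orientation minimizing the sum of the distances can be found in polynomial time, even in mixed graphs. The largest distance can be approximated arbitrarily well. Unless FPT = W[1], neither ideal nor min-sum orientations can be found in $f(k)\,|I|^{O(1)}$ time. We leave three questions.

- **The exponent.** We made no attempt to optimize the exponent $O(k^{24})$. Our reduction increases the parameter only linearly, so an exponent $o(k)$ would give the same for MULTICOLORED CLIQUE. Is $O(k)$ achievable?
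- **Planar graphs.** Is MIN-SUM ORIENTATION fixed-parameter tractable in $k$ on undirected planar graphs?
- **Weighted demands.** Repeating pairs handles objectives $\sum_i c_i\,\mathrm{dist}_D(s_i,t_i)$ with bounded positive integers $c_i$. Is the problem polynomial for fixed $k$ when the weights are part of the input?
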